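\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand*{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title{Exact codegree Tur\'an densities of all zycles\\ of length at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\ell\ge4$, the $3$-uniform zycle $Z_\ell$ has
codegree Tur\'an density $1/k$, where $k$ is the least integer greater than
two that does not divide $\ell$. Previously the density was known for even
$\ell\ge8$ with $3\nmid\ell$, by a theorem of Wang. We also show that
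$\gamma(Z_3)\le1/3$. Hence the upper bound $1/2$ of Piga and Sch\"ulke is
attained for no $\ell\ge3$, which answers their question.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $H$ be a $3$-uniform hypergraph, or \emph{$3$-graph}. For distinct vertices
$x,y$, let $N_H(xy)$ be the set of vertices $z$ with $xyz\in E(H)$. The least
size of such a set is the \emph{minimum codegree} $\delta_2(H)$. Given a
$3$-graph $F$, write $\operatorname{ex}_2(n,F)$ for the largest minimum codegree
of an $F$-free $3$-graph of order $n$. Mubayi and Zhao~\cite{MZ} showed that
\[
\gamma(F)=\lim_{n\to\infty}\frac{\operatorname{ex}_2(n,F)}{n}
\]
exists; it is called the \emph{codegree Tur\'an density} of $F$.

Few nonzero values of $\gamma$ are known. They include $1/2$ for the Fano
plane~\cite{Mubayi}, $1/3$ for $F_{3,2}$~\cite{FMPV}, $1/4$ for
$K_4^{(3)-}$~\cite{FPVV}, and $1/3$ for tight cycles whose length is at least ten
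and not divisible by three~\cite{PSS,Ma}. The equality $\gamma(K_4^{(3)})=1/2$,
conjectured by Czygrinow and Nagle~\cite{CN}, has not been proved.

For $\ell\ge2$, the \emph{zycle} $Z_\ell$ consists of $\ell$ disjoint pairs
$x_iy_i$, indexed by $i\in\mathbb Z_\ell$, together with the edges
$x_iy_ix_{i+1}$ and $x_iy_iy_{i+1}$. Thus $Z_2$ is $K_4^{(3)}$. DeBiasio and
Jiang~\cite{DJ} studied these $3$-graphs under the name of rings and asked for
their Tur\'an and codegree Tur\'an densities. Piga and Sch\"ulke~\cite{PS} proved
that $\gamma(Z_\ell)$ is always positive but can be arbitrarily small. They also
obtained $\gamma(Z_\ell)\le1/2$ for $\ell\ge3$ and $\gamma(Z_\ell)\ge1/3$ for
$3\nmid\ell$, and asked whether $1/2$ is attained for some $\ell\ge3$.

Recently, Wang~\cite{Wang} proved that $\gamma(Z_\ell)\le1/3$ for even
$\ell\ge8$, which gives the exact value when in addition $3\nmid\ell$. He posed as
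open problems the lengths $4$ and $6$, the odd lengths, and the even multiples of
three. For the ordinary Tur\'an density of even zycles, see~\cite{Wang2}.

We settle all of these cases except $\ell=3$. Let $k(\ell)$ be the least integer
greater than two that does not divide $\ell$.

\begin{theorem}\label{thm:main}
For every integer $\ell\ge4$,
\[
\gamma(Z_\ell)=\frac1{k(\ell)}.
\]
Moreover, $1/4\le\gamma(Z_3)\le1/3$.
\end{theorem}

For example, $\gamma(Z_4)=\gamma(Z_5)=1/3$, $\gamma(Z_6)=\gamma(Z_9)=1/4$,
$\gamma(Z_{12})=1/5$ and $\gamma(Z_{60})=1/7$. The densities of the zycles of
length at least four are precisely the reciprocals of the prime powers greater
than two. Since $\gamma(Z_\ell)\le1/3$ for all $\ell\ge3$, the question of Piga
and Sch\"ulke has a negative answer. We do not determine $\gamma(Z_3)$.

The function $k(\ell)$ is familiar from oriented graphs. Kelly, K\"uhn and
Osthus~\cite{KKO} conjectured that $n/k(\ell)$ is the minimum semidegree threshold
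for a directed cycle of length $\ell\ge4$, and Grzesik and Volec~\cite{GV} proved
this up to an additive constant, which they determined. We need the version in
which only outdegrees are bounded. It was proved for $3\nmid\ell$ by Czygrinow,
Molla, Nagle and Oursler~\cite{CMNO}, and for all sufficiently large $\ell$ by
Grzesik, Jaworska and Kuc~\cite{GJK}. For $\ell=6$ and $\ell=12$, flag algebra
computations in~\cite{GV} give the bounds $0.251n$ and $0.2001n$.
Theorem~\ref{thm:walk} below gives the optimal outdegree condition for a closed
walk of every length $\ell\ge4$ other than six, and a substitute for $\ell=6$ that
is sufficient for zycles. Its proof does not rely on these results and uses no
computer.

\paragraph{Our approach.}
The arguments in~\cite{PS,Wang} follow walks on pairs of vertices. A pair with
codegree $\delta n$ leads to only a $\delta^2$ proportion of all pairs. We avoid
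this loss by passing to a limit of $Z_\ell$-free $3$-graphs and assigning a
neighbourhood to each degenerate pair $xx$, as a weak limit of the neighbourhoods
of pairs close to $x$. This produces an oriented graph on vertices, with relative
outdegree about $\gamma(Z_\ell)$ and with no closed walk of length $\ell$. To find
closed walks in oriented graphs without any indegree condition, we work around a
vertex that is reached in a few steps from at least as many vertices as it reaches.

Section~\ref{sec:digraphs} collects some lemmas on digraphs, and
Section~\ref{sec:walks} uses them to find closed walks. The reduction from
$3$-graphs is carried out in Section~\ref{sec:reduction}. We deduce
Theorem~\ref{thm:main} in Section~\ref{sec:proof} and list the remaining questions
in Section~\ref{sec:conclusion}.

\section{Auxiliary results on digraphs}\label{sec:digraphs}

An \emph{oriented graph} is a finite nonempty digraph with no loops and no pair of
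opposite arcs. All walks and cycles are directed. In this section, $G$ is an
oriented graph with vertex set $V$ and minimum outdegree $d=\delta^+(G)\ge1$. We
measure sets of vertices by
\[
\mu(X)=|X|/d,\qquad \nu=\mu(V),
\]
and we count arcs in units of $d^2$. Thus at least $\mu(X)$ arcs start in $X$.

Write $N^+(X)$ for the set of all out-neighbours of vertices of $X$. Let $R_j(v)$
be the set of ends of walks of length exactly $j$ that start at $v$, and let
$L_j(v)$ be the set of starts of walks of length exactly $j$ that end at $v$. Put
$R_0(v)=\{v\}$, and
\[
R_{\le j}(v)=R_1(v)\cup\dots\cup R_j(v),\qquad
L_{\le j}(v)=L_1(v)\cup\dots\cup L_j(v).
\]
Note that $\mu(R_j(v))\ge1$ whenever $j\ge1$. We begin with three counting facts.

\begin{lemma}\label{lem:count}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X\ne\emptyset$ and $\mu(R_j(y)\cap X)>\mu(X)/2$ for every $y\in X$, then
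$G$ has closed walks of lengths $2j$ and $3j$.
\item If $R_2(v)$ is disjoint from $R_1(v)\cup R_3(v)$, then
$\mu(R_{\le3}(v))\ge3$.
\item If $R_2(v)\cup R_4(v)$ is disjoint from $R_1(v)\cup R_3(v)$, then
$\nu\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By averaging, some $y\in X$ has $\mu(L_j(y)\cap X)>\mu(X)/2$. Then $R_j(y')$
meets $L_j(y)$ for every $y'\in X$. Take $y'=y$ to get length $2j$, and
$y'\in R_j(y)\cap X$ to get length $3j$.

(b) Write $R_i=R_i(v)$ and $\beta=\mu(R_2)$. Some $y\in R_2$ has
$\mu(N^-(y)\cap R_1)\ge1/\beta$. The sets $N^-(y)\cap R_1$, $R_2$ and $N^+(y)$ are
pairwise disjoint, and their total measure is at least $1/\beta+\beta+1\ge3$.

(c) Let $X=R_1\cup R_3$ and $Y=R_2\cup R_4$, and put $\xi=\mu(X)$. Each vertex of
$R_2$ has all its out-neighbours in $X$, so at most $\beta(\xi-1)$ arcs go from $X$
to $R_2$. No arc goes from $R_1$ to $Y\setminus R_2$, so at most
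$(\xi-1)(\mu(Y)-\beta)$ arcs go from $X$ to $Y\setminus R_2$. Every arc starting in
$X$ ends in $Y$. Hence $\xi\le(\xi-1)\mu(Y)$, that is,
$(\xi-1)(\mu(Y)-1)\ge1$. This gives $\xi+\mu(Y)\ge4$.
\end{proof}

Call $G$ \emph{critical} if no induced subgraph has a larger ratio of minimum
outdegree to order. The next estimate is the expansion argument of
Shen~\cite{Shen}, in the form used by Grzesik and Volec~\cite[Section~2.1]{GV}.

\begin{lemma}\label{lem:growth}
Suppose that $G$ is critical and $\nu<k$, and put $q=1-1/k$. For all $v\in V$ and
$j\ge1$,
\[
\nu-\mu(R_{\le j+1}(v))\le q\bigl(\nu-\mu(R_{\le j}(v))\bigr)
\qquad\text{and}\qquad
\nu-\mu(R_{\le j}(v))\le q^j\nu.
\]
\end{lemma}

\begin{proof}
Let $X=R_{\le j}(v)$. By criticality, some $x\in X$ has
$\mu(N^+(x)\cap X)\le\mu(X)/\nu$. Therefore
\[
\mu\bigl(R_{\le j+1}(v)\setminus X\bigr)\ge1-\frac{\mu(X)}{\nu}
\ge\frac{\nu-\mu(X)}{k}.
\]
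This is the first inequality. The second follows by induction, since
$\nu-1\le q\nu$.
\end{proof}

A vertex $a$ is \emph{$i$-central} if $\mu(L_{\le i}(a))\ge\mu(R_{\le i}(a))$. Such
a vertex exists for every $i$, because both sides have the same sum over $a\in V$.
Once $a$ is fixed, a \emph{return} of $v$ is a walk from $v$ to $a$ of length at
least two. The use of acyclic out-neighbourhoods in the following lemma is
borrowed from~\cite[Section~4]{GV}.

\begin{lemma}\label{lem:root}
Under the hypotheses of Lemma~\ref{lem:growth}, let $a$ be $i$-central, and
suppose that $q^i+q^j<1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every vertex has a return of length at most $i+j$.
\item Suppose that $G$ has no closed walk of length $\ell$, and let
$1\le s\le\ell-i-j$. Then $R_s(a)$ contains no cycle, and
$\mu(R_{\le2}(v))\ge2$ for every $v\in R_{s-1}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
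The complements of $L_{\le i}(a)$ and $R_{\le j}(v)$ have measures at most $q^i\nu$
and $q^j\nu$. So these two sets intersect, proving (a).

Suppose that $y$ lies on a cycle inside $R_s(a)$. By entering this cycle at a
suitable vertex, we see that $y\in R_t(a)$ for every $t\ge s$. Together with (a),
this gives a closed walk of length $\ell$. Hence there is no such cycle. If
$v\in R_{s-1}(a)$, it follows that some $x\in N^+(v)$ has no out-neighbour in
$N^+(v)$. Then $N^+(v)$ and $N^+(x)$ are disjoint subsets of $R_{\le2}(v)$.
\end{proof}

\section{Closed walks in oriented graphs}\label{sec:walks}

A \emph{house} is a cycle $v_1\to v_2\to v_3\to v_4\to v_5\to v_1$ together with
the arc $v_1\to v_3$. This section is devoted to the following result. Balanced
blow-ups of the cycle of length $k(\ell)$ show that its degree condition is best
possible.

\begin{theorem}\label{thm:walk}
Let $\ell\ge4$, and let $G$ be an oriented graph with
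$\delta^+(G)>|V(G)|/k(\ell)$. Then $G$ has a closed walk of length $\ell$, or
$\ell=6$ and $G$ contains a house.
\end{theorem}

Suppose that $G$ is a counterexample, and write $k=k(\ell)$ and $q=1-1/k$. After
passing to an induced subgraph, we may assume that $G$ is critical. We have
$\nu<k$, and $G$ has no closed walk whose length divides $\ell$. In each case below
we choose a vertex $a$ and write
\[
R_j=R_j(a),\qquad L_j=L_j(a),\qquad A=R_1,\qquad M=V\setminus(L_1\cup L_2).
\]
Let $\Lambda$ be the set of lengths of closed walks through $a$. It is closed under
addition, and it contains neither $2$ nor any divisor of $\ell$. We use the
following two facts without further comment:
\[
R_i\cap L_j=\emptyset\ \text{ if } i+j\notin\Lambda,
\qquad\quad
R_j(v)\subseteq R_{i+j}\ \text{ if } v\in R_i.
\]
Since $k\ne6$, it suffices to reach a contradiction for $k=3,4,5,7$ and for
$k\ge8$.

\subsection{The case \texorpdfstring{$k=3$}{k=3}}

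This case follows from~\cite{CMNO}. We include a short proof.

First let $\ell=4$. Let $\pi$ be a stationary distribution of the random walk that
moves to a uniformly chosen out-neighbour, and choose $a$ with $\pi(a)$ maximum.
Every $j$-step transition probability is at most $1/d$, so
$\pi(a)\le\pi(a)|L_j|/d$. Thus $\mu(L_j)\ge1$ for all $j\ge1$. As $R_2$ misses $L_2$
and $R_1\cup R_3$ misses $L_1$, we get $\mu(R_2)<2$ and $\mu(R_1\cup R_3)<2$.
Consequently, every $y\in R_2$ has an out-neighbour $x\in R_1$, and
$N^+(x)\subseteq R_2(y)\cap R_2$. Lemma~\ref{lem:count}(a), with $X=R_2$, gives a
closed walk of length four.

Now let $\ell\ge5$, and let $a$ be $2$-central. Since $2q^2<1$,
Lemma~\ref{lem:root}(b) gives $\mu(L_{\le2})\ge\mu(R_{\le2})\ge2$, so $\mu(M)<1$. By
Lemma~\ref{lem:count}(b), there is a vertex $z\in R_i\cap R_{i+1}$ with
$i\in\{1,2\}$. The set $R_{\ell-2-i}(z)\subseteq R_{\ell-2}\cap R_{\ell-1}$ has
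measure at least one, so it meets $L_1\cup L_2$. Hence $\ell\in\Lambda$, a
contradiction.

\subsection{The case \texorpdfstring{$k=4$}{k=4}}

Here $3\mid\ell$ and $4\nmid\ell$. If $\ell$ is even and larger than six, we replace
it by $\ell/2$. So either $\ell=6$, or $\ell$ is odd and at least nine. Let $a$ be
$2$-central. Since $q^2+q^3=63/64$, Lemma~\ref{lem:root} shows that every vertex has
a return of length at most five and that $\mu(L_{\le2})\ge2$. As $2,3\notin\Lambda$,
we obtain
\begin{equation}\label{eq:M4}
A\subseteq M,\qquad \mu(M)<2,\qquad \mu(M\setminus A)<1.
\end{equation}

\paragraph{Length six.}
We first show that $A$ spans no arc. Suppose that $x\to y$ with $x,y\in A$, and take
a return of $y$ of length $r\le5$. Then $r+1,r+2\in\Lambda$, which forces $r=3$. The
walk $a\to x\to y$ followed by this return is a cycle of length five, as $G$ has no
closed walk of length at most three. With the arc $a\to y$, it forms a house, a
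contradiction.

For $x\in A$, the set $N^+(x)$ therefore misses $A$, so by \eqref{eq:M4} it meets
$L_1\cup L_2$. It misses $L_1$, and hence $A\subseteq L_3$. In particular,
$A\cap R_3=\emptyset$.

Let $B=R_2$, let $F$ be the set of vertices that have an out-neighbour in $A$, and
let $C=R_3\setminus F$. By the above, the three sets $A$, $F$ and $B\cup C$ are
pairwise disjoint. Moreover, $C$ spans no arc. Indeed, if $t\in R_3\cap R_4$, then
$N^+(t)\subseteq R_4\cap R_5\subseteq M$, so $t\in F$ by \eqref{eq:M4}.

Put $\beta=\mu(B)$, $c=\mu(C)$ and $\varphi=\mu(F)$. Let $\eta$ be the maximum of
$\mu(N^-(z)\cap B)$ over $z\in C$, with $\eta=0$ if $C$ is empty. If $z\in F$ has
the out-neighbour $x\in A$, then $N^+(x)\subseteq B$ sends no arc to $z$, because
$G$ has no cycle of length three. Thus $\mu(N^-(z)\cap B)\le\beta-1$. Counting the
arcs that start in $B$ gives $\beta\le c\eta+(\beta-1)\varphi$, or equivalently
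\begin{equation}\label{eq:six}
1\le c\eta+(\beta-1)(\varphi-1).
\end{equation}

If $z\in C$ attains $\eta$, then $A$, $C$, $N^-(z)\cap B$ and $N^+(z)$ are pairwise
disjoint. Hence, whether or not $C$ is empty,
\[
c+\eta<2\qquad\text{and}\qquad c+\eta\le\mu(B\cup C).
\]
The first inequality gives $c\eta<1$, so $\varphi>1$ by \eqref{eq:six}. Put
$\sigma=3-\varphi<2$. Since $\mu(B\cup C)<\sigma$, both $\beta$ and $c+\eta$ are less
than $\sigma$. Now \eqref{eq:six} yields the contradiction
\[
1\le\frac{\sigma^2}{4}+(\sigma-1)(2-\sigma)=1-\frac34(2-\sigma)^2<1.
\]

\paragraph{Odd lengths.}
Let $\ell\ge9$ be odd. By Lemma~\ref{lem:root}(b) and \eqref{eq:M4}, every
$v\in R_0\cup\dots\cup R_3$ satisfies $R_{\le2}(v)\not\subseteq M$, and so has a
return of length at most four. Taking $v=a$ gives $4\in\Lambda$. In view of
Lemma~\ref{lem:count}(c), it is enough to prove that
\begin{equation}\label{eq:bip}
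(R_1\cup R_3)\cap(R_2\cup R_4)=\emptyset.
\end{equation}

Suppose that $\ell\ge15$. Then $\ell$ is a sum of fours and fives, and also a sum of
fours and sevens, so $3,5,7\notin\Lambda$. But a vertex in the intersection
\eqref{eq:bip}, with its return of length at most four, would give an odd element of
$\Lambda$ that is at most seven.

This leaves $\ell=9$, where $2,3,5,9\notin\Lambda$. The short return of a vertex of
$A$ must have length three, so $A\subseteq L_3$. Hence
\[
A\text{ misses }R_2,R_6;\qquad
L_1\text{ misses }R_4,R_8;\qquad
L_2\text{ misses }R_3,R_7.
\]
In particular, $R_4\cap R_6\cap R_7$ and $R_6\cap R_7\cap R_8$ lie in $M\setminus A$,
so they contain no set $R_j(v)$ with $j\ge1$. It follows that
\begin{equation}\label{eq:triples}
R_1\cap R_3\cap R_4=R_4\cap R_5\cap R_6=R_5\cap R_6\cap R_7=\emptyset.
\end{equation}
We already know that $R_1\cap R_2=\emptyset$. We treat the other three intersections
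in \eqref{eq:bip} in turn.

If $z\in R_2\cap R_3$, then $N^+(z)\subseteq R_3\cap R_4\subseteq M$. So $N^+(z)$
meets $A=R_1$, contrary to \eqref{eq:triples}.

Suppose that $A\cap R_4\ne\emptyset$. Let $B=N^+(A\cap R_4)\subseteq R_2\cap R_5$ and
$C=N^+(B)\subseteq R_3\cap R_6$. The sets $A$, $B$, $C$ are pairwise disjoint, so
$\mu(B)<2$. Every $z\in C$ has $N^+(z)\subseteq R_4\cap R_7\subseteq M$, and thus has
an out-neighbour in $A\cap R_4$. Hence $\mu(R_3(y)\cap B)\ge1$ for all $y\in B$, and
Lemma~\ref{lem:count}(a) gives a closed walk of length nine.

Finally, suppose that $t\in R_3\cap R_4$. Then
$R_j(t)\subseteq R_{j+3}\cap R_{j+4}$. So $R_{\le3}(t)\subseteq R_4\cup R_6$ misses
$A$, and by \eqref{eq:triples} the set $R_2(t)$ misses $R_1(t)\cup R_3(t)$.
Lemma~\ref{lem:count}(b) gives $\nu\ge\mu(A)+3\ge4$, a contradiction. This proves
\eqref{eq:bip}.

\subsection{The case \texorpdfstring{$k=5$}{k=5}}

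We may assume that $\ell=12$. Let $a$ be $2$-central. Since $q^2+q^5<1$,
Lemma~\ref{lem:root}(b) applies for $s\le5$. In particular, $\mu(L_{\le2})\ge2$ and
$\mu(M)<3$. For $v\in\{a\}\cup A$, Lemmas~\ref{lem:growth} and~\ref{lem:root} give
\[
\nu-\mu(R_{\le4}(v))\le q^2(\nu-2)<2,
\]
so $v$ has a return of length at most six. Taking $v=a$ shows that $5\in\Lambda$.
Therefore
\[
2,3,4,6,7,12\notin\Lambda,
\]
and taking $v\in A$ shows that $A\subseteq L_4$. Put $B=R_2$ and $C=R_3$. We record
that
\[
A\text{ misses }R_2,R_3,R_8;\qquad
A\cup B\cup R_5\cup(R_3\cap R_4)\subseteq M.
\]
The set $O=M\setminus(A\cup B)$ thus has measure less than one.

If $z\in B\cap C$, then $N^+(z)\subseteq R_3\cap R_4\subseteq B\cup O$, so $z$ has an
out-neighbour in $B\cap C$. As $B$ contains no cycle, it follows that
$B\cap C=\emptyset$. For $y\in B$, the set $N^+(y)\subseteq C$ now misses
$A\cup B\cup L_1$ and does not fit in $O$, so it meets $L_2$. Hence
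$B\subseteq L_3$, and $B$ misses $R_4$ and $R_9$.

Next, $C\cap R_4=\emptyset$. Otherwise, an out-neighbourhood lies in
$R_4\cap R_5\subseteq A\cup O$, and so contains some $x\in R_1\cap R_4\cap R_5$. Then
$R_4(x)\subseteq R_5\cap R_8\cap R_9\subseteq O$, which is impossible.

Write $\mu(B)=1+b$ and $\mu(C)=1+c$. Then $b,c\ge0$ and $b+c<2$, because $A$, $B$,
$C$ are disjoint. Let $C'$ consist of the vertices of $C$ with no out-neighbour in
$A$. As in the case of length six, each $z\in C\setminus C'$ has
$\mu(N^-(z)\cap B)\le b$. Counting the arcs that start in $B$, we get
\[
1+b\le(1+b)\mu(C')+b\bigl(1+c-\mu(C')\bigr),
\]
so $\mu(C')\ge1-bc>0$. The set $N^+(C')\subseteq R_4$ misses $A\cup B\cup C$, so its
measure is less than $2-b-c$. Hence some $t\in N^+(C')$ satisfies
\[
\mu(N^-(t)\cap C)>\frac{1-bc}{2-b-c}=c+\frac{(1-c)^2}{2-b-c}\ge c.
\]
Every vertex of $B$ therefore has an out-neighbour in $N^-(t)$. This means that
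$B\subseteq L_2(t)$ and $A\subseteq L_3(t)$. Since $G$ has no closed walk of length
three or four, $N^+(t)$ misses $A\cup B$. But $N^+(t)\subseteq R_5\subseteq M$, so
$N^+(t)\subseteq O$, a contradiction.

\subsection{The cases \texorpdfstring{$k\ge7$}{k at least 7}}

As in~\cite[Section~4]{GV}, we combine closed walks whose lengths are close
together. First let $k=7$. We may assume that $\ell=60$. Let $a$ be $4$-central.
Since $q^4+q^6<1$, every vertex has a return of length at most ten. So $\Lambda$
contains $7$, $8$ or $9$. The number $60$ is a nonnegative integer combination of
each of the pairs
\begin{gather*}
(7,8),\ (7,9),\ (7,11),\ (7,13),\ (8,9),\\
(8,11),\ (8,13),\ (8,14),\ (9,11),\ (9,14),
\end{gather*}
with respective coefficients $(4,4)$, $(6,2)$, $(7,1)$, $(3,3)$, $(3,4)$, $(2,4)$,
$(1,4)$, $(4,2)$, $(3,3)$, $(2,3)$. As $\Lambda$ contains no divisor of $60$, the set
$\Lambda'=\Lambda\cap[1,15]$ is one of
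\[
\{7,14\},\qquad\{8\},\qquad\{9\},\qquad\{9,13\}.
\]
No two elements of $\Lambda'$ differ by at most three, so $R_1,\dots,R_4$ are
pairwise disjoint. Centrality now gives $\mu(L_{\le4})\ge4>q^4\nu$. By
Lemma~\ref{lem:growth}, every vertex has a return of length at most eight, and hence
$\Lambda'$ is $\{7,14\}$ or $\{8\}$. However, two of $R_1,\dots,R_7$ intersect,
since $\nu<7$. This gives two elements of $\Lambda'$ that differ by at most six, a
contradiction.

Now let $k\ge8$. Every positive integer less than $k$ divides $\ell$, which implies
$\ell\ge6k^2$. Indeed, $\ell$ is at least $420$ for $k=8$, at least $840$ for $k=9$,
at least $2520$ for $10\le k\le20$, and at least $(k-1)(k-2)(k-3)/2$ for $k\ge21$.
Let $a$ be $k$-central. Since $2q^k<1$, every vertex has a return of length at most
$2k$, and so $\Lambda$ has an element $g\le2k$. Two of $R_1,\dots,R_k$ intersect, so
there are $m,m'\in\Lambda$ with $m<m'\le3k$ and $m'-m<k$.

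As $m'-m$ divides $\ell$, the residue of $\ell$ lies in the subgroup of $\mathbb Z_g$
generated by $m$ and $m'$. It is therefore a sum of terms equal to $m$ or $m'$. A
shortest such sum has distinct partial sums modulo $g$, and so has fewer than $g$
terms. As an integer, this sum is less than $6k^2\le\ell$. Adding a nonnegative
multiple of $g$ gives $\ell\in\Lambda$. This last contradiction completes the proof
of Theorem~\ref{thm:walk}.\qed

\section{From \texorpdfstring{$3$}{3}-graphs to oriented graphs}\label{sec:reduction}

The goal of this section is the following reduction. Only part (i) is needed when
$\ell\notin\{3,6\}$.

\begin{proposition}\label{prop:reduction}
Let $\ell\ge3$ and $0<\delta<\gamma(Z_\ell)$. There are an oriented graph $G$ and a
$3$-graph $K$ on a common set of $m$ vertices, with $\delta^+(G)>\delta m$ and
$\delta_2(K)>\delta m$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
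\item $G$ has no closed walk of length $\ell$;
\item if $\ell=6$, then $G$ contains no house;
\item if $\ell=3$, then there are no vertices $v,x,y,z$ with $z\to v$, $v\to x$,
$v\to y$ and $xyz\in E(K)$.
\end{enumerate}
\end{proposition}

Let $I=[0,1)$, with Lebesgue measure $\lambda$. Integrals without a stated domain
are taken over all their variables in $I$. A \emph{hypergraphon} is a Borel function
$W(x_1,x_2,x_3,x_{12},x_{13},x_{23})$ from $I^6$ to $[0,1]$ that is invariant under
permuting the indices $1,2,3$. For a $3$-graph $F$, let
\[
t(F,W)=\int\prod_{hij\in E(F)}W(x_h,x_i,x_j,x_{hi},x_{hj},x_{ij}),
\]
with one variable for each vertex and each unordered pair of vertices of $F$. For a
$3$-graph $H$, let $t(F,H)$ be the probability that a random map $V(F)\to V(H)$
sends edges to edges. We use the limit theorem of Elek and Szegedy~\cite{ES}; see
also Zhao~\cite[Section~1]{Zhao}.

\begin{theorem}\label{thm:limit}
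Every sequence of $3$-graphs has a subsequence $(H_n)$ for which there is a
hypergraphon $W$ with $t(F,H_n)\to t(F,W)$ for every $3$-graph $F$.
\end{theorem}

Fix $\ell\ge3$ and write $\gamma=\gamma(Z_\ell)$. Apply Theorem~\ref{thm:limit} to
$Z_\ell$-free $3$-graphs of growing order whose relative minimum codegree tends to
$\gamma$. Define
\[
U(x,y,u;z)=\iint W(x,y,z,u,u',u'')\,du'\,du'',\qquad
\overline W(x,y,z)=\int U(x,y,u;z)\,du.
\]
Then $U$ is symmetric in $x,y$, and $\overline W$ is symmetric in all three
variables. We regard $\phi_{xyu}=U(x,y,u;\cdot)$ as the neighbourhood of the pair
$(x,y,u)$.

If $F$ consists of $r$ edges through a common pair, then $t(F,H_n)$ is the $r$th
moment of the relative codegree of a random pair, and $t(F,W)$ is the $r$th moment
of $\int\phi_{xyu}(z)\,dz$. These bounded random variables therefore converge in
distribution, and
\begin{equation}\label{eq:codegree}
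\int\phi_{xyu}(z)\,dz\ge\gamma\qquad\text{for almost every }(x,y,u).
\end{equation}
Since $\ell\ge3$, the only pairs that lie in more than one edge of $Z_\ell$ are the
pairs $x_iy_i$. Integrating out the variables of all other pairs, we can write the
equation $t(Z_\ell,W)=0$ as
\begin{equation}\label{eq:free}
\int\prod_{i\in\mathbb Z_\ell}
U(x_i,y_i,u_i;x_{i+1})\,U(x_i,y_i,u_i;y_{i+1})=0.
\end{equation}

The pairs $(x,x,u)$ form a null set, so \eqref{eq:codegree} and \eqref{eq:free} say
nothing about them. The next lemma supplies them with suitable neighbourhoods. It
plays a role similar to the choice of representative subclusters in the induced
removal lemma~\cite{AFKS}. Let $\mathcal C$ be the set of measurable functions
$I\to[0,1]$, modulo null sets, with the weak topology of $L^2(I)$. This space is
compact and metrizable, and the map $(x,y,u)\mapsto\phi_{xyu}$ is Borel.

\begin{lemma}\label{lem:diagonal}
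There is a Borel function $f:I^2\to[0,1]$ whose sections $f_x=f(x,\cdot)$ have the
following property. Let $B\subseteq I$ be measurable and let
$\mathcal F\subseteq\mathcal C$ be closed. If $\phi_{xyu}\in\mathcal F$ for almost
every $(x,y,u)\in B^2\times I$, then $f_x\in\mathcal F$ for almost every $x\in B$.
\end{lemma}

\begin{proof}
Let $I_j(x)$ be the half-open dyadic interval of length $2^{-j}$ containing $x$.
Call a Borel set $\mathcal Q\subseteq\mathcal C$ \emph{frequent at $x$} if
\[
\limsup_{j\to\infty}\,4^j\,
\lambda^3\bigl\{(y,y',u)\in I_j(x)^2\times I:\phi_{yy'u}\in\mathcal Q\bigr\}>0.
\]
For fixed $\mathcal Q$, this is a Borel condition on $x$. The whole space is frequent
at every $x$. If a set that is frequent at $x$ is split into finitely many Borel
parts, then one of the parts is frequent at $x$.

Fix finite ordered Borel partitions $\mathcal P_1,\mathcal P_2,\dots$ of
$\mathcal C$, each refining the previous one, such that the parts of $\mathcal P_i$
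have diameter at most $1/i$. Put $\mathcal Q_0(x)=\mathcal C$. Let $\mathcal Q_i(x)$
be the first part of $\mathcal P_i$ that lies in $\mathcal Q_{i-1}(x)$ and is
frequent at $x$. The closures of these sets have exactly one common point
$f_x\in\mathcal C$. The map $x\mapsto f_x$ is a uniform limit of Borel maps with
finite range, so it is Borel. Hence
\[
f(x,z)=\limsup_{j\to\infty}\,2^j\int_{I_j(z)}f_x
\]
is a Borel function. By Lebesgue's differentiation theorem, $f(x,\cdot)$ represents
$f_x$ for every $x$.

Let $B$ and $\mathcal F$ be as in the statement, and suppose that
$f_x\notin\mathcal F$. Then some $\mathcal Q_i(x)$ is disjoint from $\mathcal F$. As
this set is frequent at $x$, the ratios $2^j\lambda(B\cap I_j(x))$ do not tend to
one. Only a null set of points $x\in B$ have this property.
\end{proof}

Fix such a function $f$. We need a variant in which the set $B$ may depend on the
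third vertex.

\begin{lemma}\label{lem:merge}
Let $S\subseteq I^2$ be Borel and let $s\ge0$. Suppose that $U(x,y,u;z)\le s$ for
almost every $(x,y,u,z)$ with $(x,z),(y,z)\in S$. Then $f\le s$ almost everywhere on
$S$.
\end{lemma}

\begin{proof}
Write $S_x=\{z:(x,z)\in S\}$ and fix $\varepsilon>0$. As $Y$ ranges over the finite
unions of intervals with rational ends, the countably many sets
$B_Y=\{x:\lambda(S_x\triangle Y)\le\varepsilon\}$ cover $I$. For almost every
$(x,y,u)\in B_Y^2\times I$, the function $\phi_{xyu}$ belongs to
\[
\mathcal F_Y=\Bigl\{\phi\in\mathcal C:\int_Y(\phi-s)^+\le2\varepsilon\Bigr\},
\]
where $t^+=\max\{t,0\}$. This set is convex and norm closed, and hence weakly
closed. By Lemma~\ref{lem:diagonal}, almost every $x\in B_Y$ has
$f_x\in\mathcal F_Y$, and so $\int_{S_x}(f_x-s)^+\le3\varepsilon$. Now let
$\varepsilon\to0$.
\end{proof}

Define $f^{(1)}=f$ and $f^{(j+1)}(x,z)=\int f^{(j)}(x,y)f(y,z)\,dy$. We now transfer
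\eqref{eq:free} to $f$, collapsing the pairs of the zycle one at a time.

\begin{lemma}\label{lem:zero}
The following three integrals vanish:
\begin{gather}
\int f(x_1,x_2)f(x_2,x_3)\cdots f(x_\ell,x_1),\label{eq:cycle}\\
\int f(v,x)f(v,y)\,\overline W(x,y,z)\,f^{(\ell-2)}(z,v),\label{eq:fork}\\
\int f(v,x)f(v,y)f(x,y)\,f^{(\ell-2)}(x,v).\label{eq:house}
\end{gather}
\end{lemma}

\begin{proof}
A \emph{state} is either a \emph{pair} $P=(x,y,u)\in I^3$, with
$\phi_P=\phi_{xyu}$, or a \emph{point} $P=x\in I$, with $\phi_P=f_x$. Put
$w(P,Q)=\phi_P(x')\phi_P(y')$ if $Q$ is the pair $(x',y',u')$, and
$w(P,Q)=\phi_P(x')$ if $Q$ is the point $x'$. For $0\le j\le\ell$, let
\[
J_j=\int\prod_{i\in\mathbb Z_\ell}w(P_i,P_{i+1}),
\]
where $P_1,\dots,P_j$ range over points and $P_{j+1},\dots,P_\ell$ range over pairs.
By \eqref{eq:free}, $J_0=0$.

Suppose that $J_{j-1}=0$. Fix the state $P_{j-1}$, reading indices modulo $\ell$,
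and let $B=\{x:\phi_{P_{j-1}}(x)>0\}$. For $\phi\in\mathcal C$, let $\Psi(\phi)$ be
the integral of $\prod_{i\ne j-1}w(P_i,P_{i+1})$ over all states other than
$P_{j-1}$ and $P_j$, with $\phi$ used in place of $\phi_{P_j}$. Since $\ell\ge3$, the
state $P_{j+1}$ is among those integrated. Thus $\Psi(\phi)$ has the form
\[
\iint\phi(x')\phi(y')\Theta(x',y')\,dx'\,dy'
\qquad\text{or}\qquad
\int\phi(x')\Theta(x')\,dx'
\]
for a bounded function $\Theta$. Both expressions are continuous on $\mathcal C$. For
the first, this follows by approximating $\Theta$ in $L^1$ by finite sums of
products.

For almost every choice of $P_{j-1}$, the equation $J_{j-1}=0$ says that
$\Psi(\phi_{xyu})=0$ for almost every $(x,y,u)\in B^2\times I$. By
Lemma~\ref{lem:diagonal}, $\Psi(f_x)=0$ for almost every $x\in B$. Hence $J_j=0$. The
integrals \eqref{eq:cycle} and \eqref{eq:fork} are $J_\ell$ and $J_{\ell-1}$, so both
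vanish.

For \eqref{eq:house}, fix $v$ outside a null set, and let
\[
S=\bigl\{(x,y):f(v,x)f(v,y)f^{(\ell-2)}(x,v)>0\bigr\}.
\]
Since \eqref{eq:fork} vanishes, $\overline W(x,z,y)=\overline W(x,y,z)=0$ for almost
all $x,y,z$ with $(x,y),(z,y)\in S$. Lemma~\ref{lem:merge}, with $s=0$, shows that
$f=0$ almost everywhere on $S$.
\end{proof}

The next lemma allows us to sample an oriented graph from $f$. It is this step that
gives access to odd lengths.

\begin{lemma}\label{lem:oriented}
We have $f(a,b)+f(b,a)\le1$ for almost every $(a,b)\in I^2$.
\end{lemma}

\begin{proof}
Fix a rational $s\in(0,1)$. It suffices to show that $f(a,b)>s$ and $f(b,a)>1-s$
hold together only on a null set. For distinct variables $x,x',z$, let
$\alpha(x,x';z)$ be the condition that $U(x,x',u;z)>s$ for a set of $u$ of positive
measure. It is symmetric in $x,x'$. When the first two variables are the same symbol,
let $\alpha(x,x;z)$ mean $f(x,z)>s$. Define $\beta$ in the same way, with $1-s$ in
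place of $s$. Call a finite system of such conditions \emph{null} if it is satisfied
only on a null set of values of its variables.

\medskip
\noindent\textbf{Claim 1.}
The system consisting of $\alpha(a_i,a_{i+1};b_i)$ and $\beta(b_i,b_{i+1};a_i)$ for
all $i\in\mathbb Z_\ell$ is null.

\noindent\emph{Proof of Claim 1.}
For fixed $i$ and fixed values of $a_i,b_i,a_{i+1},b_{i+1}$, put
\[
p(c,u)=\int W(a_i,a_{i+1},b_i,u,c,w)\,dw,\qquad
p'(c,u')=\int W(b_i,b_{i+1},a_i,u',c,w)\,dw.
\]
By the symmetry of $W$ and the inequality $pp'\ge p+p'-1$,
\begin{align*}
&\int U(a_i,b_i,c;a_{i+1})\,U(a_i,b_i,c;b_{i+1})\,dc
=\iiint p(c,u)\,p'(c,u')\,dc\,du\,du'\\
&\qquad\ge\iint\bigl(U(a_i,a_{i+1},u;b_i)+U(b_i,b_{i+1},u';a_i)-1\bigr)^+\,du\,du'.
\end{align*}
The right-hand side is positive when the two conditions with index $i$ hold. The
claim now follows from \eqref{eq:free}.\hfill$\diamond$

\medskip
\noindent\textbf{Claim 2.}
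Suppose that, in a null system, the only condition involving both $x$ and $x'$ is
$\alpha(x,x';z)$, possibly repeated. Then replacing $x'$ by $x$ gives a null system.
The same holds for $\beta$.

\noindent\emph{Proof of Claim 2.}
Fix the values of all variables except $x,x',z$, outside a null set. Let $S$ be the
set of $(x,z)$ for which all the other conditions hold after $x'$ is replaced by $x$.
None of them involves both $x$ and $x'$, so they all hold at $(x,x',z)$ whenever
$(x,z),(x',z)\in S$. Hence $\alpha(x,x';z)$ fails for almost all such triples. By
Lemma~\ref{lem:merge}, $f\le s$ almost everywhere on $S$, as required. The proof for
$\beta$ is identical.\hfill$\diamond$

\medskip
We apply Claim 2 repeatedly to the system in Claim 1. First identify $b_{\ell-1}$
with $b_\ell$, which is allowed because $\ell\ge3$. Next identify
$a_1,\dots,a_{\ell-1}$, one at a time, into a single variable $a$. The conditions
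that involve both $a$ and $a_\ell$ are now $\alpha(a,a_\ell;b_{\ell-1})$ and
$\alpha(a_\ell,a;b_\ell)$. They are the same condition, so we may identify $a_\ell$
with $a$. Every $\beta$-condition now has $a$ as its third variable. We may therefore
identify the remaining $b_i$, one at a time along the cycle, into a single variable
$b$. The resulting null system consists of $f(a,b)>s$ and $f(b,a)>1-s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Choose $x_1,\dots,x_m\in I$ independently and uniformly. Independently for each pair
$i<j$, include the arc $i\to j$ in $G$ with probability $f(x_i,x_j)$, the arc
$j\to i$ with probability $f(x_j,x_i)$, and neither arc otherwise. By
Lemma~\ref{lem:oriented}, this is almost surely well defined. Let $hij$ be an edge of
$K$ if $\overline W(x_h,x_i,x_j)>0$.

By \eqref{eq:codegree} and Lemma~\ref{lem:diagonal} with $B=I$, we have
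$\int f_x\ge\gamma$ for almost every $x$. Also,
$\lambda\{z:\overline W(x,y,z)>0\}\ge\gamma$ for almost every $(x,y)$. Chernoff's
inequality and a union bound show that, with probability tending to one as
$m\to\infty$, both $\delta^+(G)$ and $\delta_2(K)$ exceed $\delta m$. We check that
(i)--(iii) hold almost surely.

For an oriented graph $F$, write $t(F,f)=\int\prod_{i\to j}f(y_i,y_j)$, with the
product taken over the arcs of $F$. If $t(F,f)=0$, then almost surely $G$ has no copy
of $F$. Cloning a vertex of $F$ preserves the positivity of $t(F,f)$, since it
replaces the integral over that vertex by its square. If $F$ has a closed walk of
length $\ell$, then repeated cloning produces a cycle of length $\ell$. As
\eqref{eq:cycle} vanishes, $t(F,f)=0$ for every such $F$. This proves (i).

For $\ell=6$, the density of the house is
$\int f(v,x)f(v,y)f(x,y)f^{(3)}(y,v)$. For fixed $v$ and $x$, the integral over $y$
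is at most each of
\[
f(v,x)\int f(v,y)f(x,y)\,dy\qquad\text{and}\qquad f^{(4)}(x,v).
\]
The product of these two quantities is zero almost everywhere, because
\eqref{eq:house} vanishes. This proves (ii). Finally, the four vertices in (iii) are
necessarily distinct, so (iii) follows from the vanishing of \eqref{eq:fork}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell\ge4$. If $\gamma(Z_\ell)>1/k(\ell)$, then Proposition~\ref{prop:reduction}
with $\delta=1/k(\ell)$ gives a counterexample to Theorem~\ref{thm:walk}. Hence
$\gamma(Z_\ell)\le1/k(\ell)$.

Next suppose that $\gamma(Z_3)>1/3$. Take $G$ and $K$ from
Proposition~\ref{prop:reduction} with $\ell=3$ and $\delta=1/3$, and choose a vertex
$a$ of indegree greater than $m/3$. If some $x\in N^+(a)$ has no out-neighbour in
$N^+(a)$, then $N^-(a)$, $N^+(a)$ and $N^+(x)$ are pairwise disjoint by (i). This is
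impossible, since each has more than $m/3$ elements. So $N^+(a)$ contains a path
$v\to x\to y$. Consider the sets
\[
N^-(a),\qquad N^+(x),\qquad N_K(vy),
\]
again each of size greater than $m/3$. The first two are disjoint by (i). A vertex
$z\in N^-(a)\cap N_K(vy)$ would violate (iii), as $z\to a$, $a\to v$ and $a\to y$. So
would a vertex $z\in N^+(x)\cap N_K(vy)$, as $v\to x$, $x\to y$ and $x\to z$. This
contradiction shows that $\gamma(Z_3)\le1/3$.

It remains to prove that $\gamma(Z_\ell)\ge1/k$ whenever $k\ge3$ does not divide
$\ell$. We extend the cyclic construction of Piga and
Sch\"ulke~\cite[Section~4]{PS}, whose results already give the bound for $k=3$ and
the bound $\gamma(Z_6)\ge1/4$. Split $n$ vertices as evenly as possible into parts
$A_i$, $i\in\mathbb Z_k$. The \emph{type} of a pair or triple is the multiset of
indices of the parts containing its vertices. Let $H$ consist of all triples of the
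types
\[
\{i,i,i+1\}\quad(i\in\mathbb Z_k)
\qquad\text{and}\qquad
\{0,i,j\}\quad(1\le i,\ i+2\le j\le k-1).
\]
When $k=4$, include also the triples of type $\{0,1,2\}$.

The type of every pair is contained in one of these types. The only case that needs
checking is $\{0,j\}$ with $2\le j\le k-2$. Here we use $\{0,1,j\}$ if $j\ge3$ or
$k=4$, and $\{0,2,4\}$ otherwise. Hence $\delta_2(H)\ge\lfloor n/k\rfloor-1$.

A copy of $Z_\ell$ in $H$ is a cyclic sequence of $\ell$ pairs, each contained in the
neighbourhood of the previous one. A pair inside $A_i$ has neighbourhood $A_{i+1}$.
So if some pair of the sequence lies inside a part, then all of them do, and
$k\mid\ell$. We may thus assume that every pair of the sequence meets two parts.

If $k\ne4$, the neighbourhood of a pair that avoids $A_0$ lies inside one part.
Therefore every pair of the sequence meets $A_0$, and so does its neighbourhood. This
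forces all the pairs to have type $\{0,1\}$. But the neighbourhood of such a pair
misses $A_1$, a contradiction. If $k=4$, the only possible successions of types are
\[
\{1,2\}\to\{0,1\},\qquad
\{0,1\}\to\{0,2\},\{0,3\},\{2,3\},\qquad
\{0,3\}\to\{1,3\},
\]
and they contain no cycle. Thus $H$ is $Z_\ell$-free. Taking $k=k(\ell)$ gives all the
lower bounds in the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Two zycles remain. The first is $Z_2\cong K_4^{(3)}$, the subject of the
Czygrinow--Nagle conjecture~\cite{CN}. Our reduction does not apply to it, since every
pair of $Z_2$ lies in two edges and \eqref{eq:free} is no longer available.

The second is $Z_3$, whose density was asked for in~\cite[Problem~4.2]{PS}. The
formula in Theorem~\ref{thm:main} would give $1/4$.

\begin{problem}
Is $\gamma(Z_3)=1/4$?
\end{problem}

Part (i) of Proposition~\ref{prop:reduction} alone cannot prove this. There are
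oriented graphs with relative minimum outdegree arbitrarily close to $1/3$ and no
cycle of length three, and the Caccetta--H\"aggkvist conjecture asserts that $1/3$ is
the threshold. Part (iii) allowed us to reach $1/3$ without that conjecture. Going
further requires more of the structure of the $3$-graph.

Finally, we do not know whether the exception in Theorem~\ref{thm:walk} is needed.
Grzesik and Volec~\cite{GV} showed that the answer to the following question is
positive if $1/4$ is replaced by $0.251$.

\begin{problem}
Does every oriented graph $G$ with $\delta^+(G)>|V(G)|/4$ have a closed walk of length
six?
\end{problem}

\end{document}
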